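# A short proof that the anchored isoperimetric profile is Lipschitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembin proved that the anchored isoperimetric profile of supercritical bond percolation on $\mathbb Z^d$ is Lipschitz on compact subintervals of $(p_c,1)$, as are the flow constant and the Wulff crystal. Her proof adapts Zhang's construction of optimal cutsets with few edges. We give a short proof that counts pivotal edges instead and constructs no cutset. We also show that for $d=2$ the theorem does not extend to $p=1$.

## 1. Statement and previous work

Consider bond percolation on $\mathbb Z^d$, $d\ge2$, with all parameters coupled in the standard monotone way. A configuration $\omega$ is identified with its set of open edges. For $p>p_c$, let $\mathcal C_p$ be the infinite cluster and $\theta_p=\mathbb P(0\in\mathcal C_p)$. On $\{0\in\mathcal C_p\}$, the anchored isoperimetric profile is
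$$\varphi_n(p)=\min\Big\{\frac{|\partial_{\mathcal C_p}H|}{|H|}:\ 0\in H\subset\mathcal C_p,\ H\text{ connected},\ |H|\le n^d\Big\},$$
where $\partial_{\mathcal C_p}H$ is the set of open edges leaving $H$.

For finite $\Lambda\subset\mathbb Z^d$, let $\partial\Lambda$ be the set of vertices of $\Lambda$ with a neighbour outside $\Lambda$. For disjoint $A,B\subset\partial\Lambda$, put
$$\tau(\omega)=\min\{|F|:\ F\subset\omega,\ \ \omega\setminus F\text{ contains no path from }A\text{ to }B\text{ in }\Lambda\}.$$
Equivalently, $\tau$ is the least number of open edges in a cutset between $A$ and $B$.

Given a unit vector $v$, fix a closed cube $D$ of side $2$, centred at $0$, with a face normal to $v$. Let $\Lambda_n=nD\cap\mathbb Z^d$. Write $\tau_{n,v}$ for $\tau$ when $A$ and $B$ are the parts of $\partial\Lambda_n$ where $x\cdot v>0$ and $x\cdot v<0$. The *flow constant*
$$\beta_p(v)=\lim_{n\to\infty}\frac{\mathbb E_p\tau_{n,v}}{(2n)^{d-1}}$$
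exists, and for $p>p_c$ its homogeneous extension is a norm ([RT1]; see [D2, §3]). Its *Wulff crystal* is
$$\widehat W_p=\{x\in\mathbb R^d:\ x\cdot v\le\beta_p(v)\text{ for all }v\in\mathbb S^{d-1}\}.$$
Let $W_p$ be the dilate of $\widehat W_p$ of volume $1/\theta_p$, and let $\nu$ denote the outer unit normal. By [D2, Theorem 1], almost surely on $\{0\in\mathcal C_p\}$,
$$\lim_{n\to\infty}n\varphi_n(p)=I(p):=\int_{\partial W_p}\beta_p(\nu)\,d\mathcal H^{d-1}.\tag{1}$$
These existence results concern a single value of $p$. We take them as given, as [D1] does, and prove the following.

**Theorem 1.** *Let $d\ge2$ and $p_c<p_0<p_1<1$. There is $L=L(d,p_0,p_1)$ such that, for all $p,q\in[p_0,p_1]$:*

*(a) $\sup_{v\in\mathbb S^{d-1}}|\beta_q(v)-\beta_p(v)|\le L|q-p|$;*

*(b) the Hausdorff distance between $\widehat W_p$ and $\widehat W_q$ is at most $L|q-p|$;*

*(c) almost surely on $\{0\in\mathcal C_{p_0}\}$, $\ \lim_n n|\varphi_n(q)-\varphi_n(p)|\le L|q-p|$.*

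### Previous work

Garet, Marchand, Procaccia and Théret [GMPT] proved continuity of the isoperimetric constant for $d=2$. Rossignol and Théret [RT2] proved continuity of the flow constant. Theorem 1 is due to Dembin: parts (a), (b), (c) are Theorems 4, 3, 2 of the arXiv version of [D1], where (b) is stated for $d\ge3$. I know of no other proof.

Her proof sprinkles open edges on an optimal cutset. It therefore needs an optimal cutset with $O(n^{d-1})$ edges in total, open or closed, uniformly in $p$. The obvious candidate, a cluster boundary, can be too tangled, and building a replacement is the difficult part of Zhang's theorem [Z]. Dembin adapts that proof, in a way she describes as technical and not self-contained. She also revisits the proofs of several exponential box estimates to make them uniform in $p$.

### What is new

The proof below is simpler in three ways.

1. **No cutset is constructed.** Only closed pivotal edges contribute to the derivative of $\mathbb E_p\tau$. Such an edge comes with two disconnected open arms, so it cannot be surrounded by intact good boxes. One union bound then counts these edges. This replaces Zhang's theorem, its adaptation, and the sprinkling and Chernoff estimates.
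2. **No decay rate or uniform box estimate is needed.** We use only that, for each fixed $p$, a large box is likely to be good. Uniformity follows from compactness.
3. **No variational comparison or dual norm is needed.** Parts (b) and (c) follow from one inclusion between Wulff crystals.

Section 5 adds a result that the proof does not need. For $d=2$, the function $I$ is not Lipschitz on $[p_0,1]$, contrary to the expectation in [D1, Remark 1.3].

The individual tools are known. Counting connected sets of bad boxes goes back to Kesten and Zhang [KZ], and bypassing them through good boxes is used by Antal and Pisztora [AP]. Closing the open edges of a cut appears in [Z] and in Pete [P], who also bounds the number of edges where two clusters touch. Can, Nakajima and Nguyen [CNN] use Russo's formula to prove Lipschitz continuity of time constants.

## 2. Three classical facts

Let $t\ge1$ be an integer. A translate of the box $[-2t,2t]^d\cap\mathbb Z^d$ is *good* if its open subgraph has a cluster meeting all $2d$ faces, and all its other clusters have $\ell^\infty$-diameter less than $t$. Otherwise it is *bad*.

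**Fact A** ([G, §7.4]; for $d=2$ see also [CM]). *For each fixed $p>p_c$, the probability that $[-2t,2t]^d$ is good tends to $1$ as $t\to\infty$.*

Two points of $\mathbb Z^d$ are *$\ast$-adjacent* if their $\ell^\infty$-distance is $1$. For finite $H\subset\mathbb Z^d$, let $\Sigma(H)$ be the set of points outside $H$ that are $\ast$-adjacent to $H$ and are joined to infinity by a nearest-neighbour path avoiding $H$.

**Fact B** (Kesten [K, Lemma 2.23]; elementary proof in [T]). *If $H$ is finite and $\ast$-connected, then $\Sigma(H)$ is nearest-neighbour connected.*

**Fact C** ([G, Theorem 8.92]). *The function $p\mapsto\theta_p$ is continuously differentiable on $(p_c,1)$.*

The earlier proof also relies on facts of these three kinds. We use Fact C only for part (c).

## 3. The derivative of the minimal cut

**Proposition 2.** *For every $p_0\in(p_c,1)$ there is $C=C(d,p_0)$ with the following property. If $\Lambda\neq\emptyset$ is the set of lattice points in a bounded convex set, and $A,B\subset\partial\Lambda$ are disjoint, then*
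$$0\le(1-p)\,\frac{d}{dp}\mathbb E_p\tau\le C\,|\partial\Lambda|\qquad\text{for all }p\in[p_0,1).$$

**Proof.** Call a closed edge $e$ *pivotal* if opening it increases $\tau$, and let $N$ be the number of such edges. The difference $\tau(\omega\cup\{e\})-\tau(\omega\setminus\{e\})$ is $0$ or $1$ and does not depend on the state of $e$. Russo's formula therefore gives
$$(1-p)\frac{d}{dp}\mathbb E_p\tau=(1-p)\sum_e\mathbb E_p\big[\tau(\omega\cup\{e\})-\tau(\omega\setminus\{e\})\big]=\mathbb E_pN.\tag{2}$$

Choose a set $F$ attaining the minimum in $\tau(\omega)$, by any fixed rule, and put $\eta=\omega\setminus F$. Then $\eta$ does not connect $A$ to $B$ in $\Lambda$. Also $|F|\le2d|\partial\Lambda|$, since closing all edges at $A$ disconnects it from $B$.

**Step 1: the boxes.** Set $\varepsilon=2^{-2\cdot5^d(3^d+2)}$. For fixed $t$, the probability that a box is bad is a polynomial in $p$. So the sets
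$$\{p:\ \mathbb P_p([-2t,2t]^d\text{ is bad})<\varepsilon\},\qquad t\ge1,$$
are open in $[0,1]$, and by Fact A they cover $[p_0,1]$. By compactness, those with $t\le T$ already cover it, for some $T=T(d,p_0)$. Fix $p\in[p_0,1)$ and a corresponding $t\le T$.

To each *site* $z\in\mathbb Z^d$ attach the lattice box $Q_z=tz+[-2t,2t]^d$. To each vertex $x$ attach the site $\pi(x)=\lfloor x/t\rfloor$, taken coordinatewise. Let
$$V=\{z:Q_z\cap\Lambda\ne\emptyset\},\qquad R=\{z:Q_z\cap\partial\Lambda\ne\emptyset\}.$$
If $z\in V\setminus R$, then $Q_z\subset\Lambda\setminus\partial\Lambda$, and so all $\ast$-neighbours of $z$ lie in $V$.

Call $z\in V$ *clean* if $z\notin R$ and $Q_z$ is good in $\omega$ and contains no edge of $F$. Call the other sites of $V$ *dirty*. Let $K$ be the union of the $\ast$-components of dirty sites that meet $R$.

For clean $z$, let $G_z$ be the cluster of $Q_z$ that meets all its faces. It is an $\eta$-open connected subgraph of $\Lambda$, with two properties.

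* **(i)** *If $z$ is clean, $\|u-tz\|_\infty\le t$, and an $\eta$-open path joins $u$ to $\partial\Lambda$, then $u\in G_z$.* Indeed, the path must leave $Q_z$, and it reaches distance $t$ from $u$ before doing so.
* **(ii)** *If $z,z'$ are clean nearest neighbours, then $G_z$ meets $G_{z'}$.* Indeed, $G_z$ crosses $Q_z$ in the direction $z'-z$, so it contains a path of diameter at least $t$ inside $Q_{z'}$.

**Step 2: both endpoints of every pivotal edge lie in $\pi^{-1}(K)$.** Let $e$ be pivotal. Since $|F|<\tau(\omega\cup\{e\})$, the configuration $\eta\cup\{e\}$ connects $A$ to $B$ in $\Lambda$. So we can write $e=\{x,y\}$, with $\eta$-open paths in $\Lambda$
$$\gamma_A\text{ from }x\text{ to }A,\qquad\gamma_B\text{ from }y\text{ to }B.$$

The sites $\pi(x)$ and $\pi(y)$ are dirty. Otherwise (i) would put $x$ and $y$ in the same $G_z$, and $\eta$ would connect $A$ to $B$. These sites are equal or adjacent, so they lie in one $\ast$-component $H$ of dirty sites.

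Suppose that $H\cap R=\emptyset$. Then every site of $\Sigma(H)$ lies in $V$, and it is clean by maximality of $H$.

By convexity, we can extend $\gamma_A$ to infinity by a lattice ray outside $\Lambda$. The image of the extended path under $\pi$ is a nearest-neighbour path, with repetitions, from $H$ to infinity. Just after its last visit to $H$, it is at a site $\pi(u)\in\Sigma(H)$, where $u$ is a vertex of the extended path. Since $u\in Q_{\pi(u)}\subset\Lambda$, the vertex $u$ lies on $\gamma_A$ itself. By (i), $u\in G_{\pi(u)}$.

Thus $\gamma_A$ meets $\bigcup_{z\in\Sigma(H)}G_z$, and so does $\gamma_B$ by the same argument. This union is connected, by Fact B and (ii). Hence $\eta$ connects $A$ to $B$ in $\Lambda$, a contradiction. So $H\subset K$, which proves the claim and gives
$$N\le d\,t^d\,|K|.\tag{3}$$

**Step 3: $K$ is small.** Call a set $S$ of sites *rooted* if $R\subset S$ and every site of $S$ is joined to $R$ by a $\ast$-path in $S$. The set $K$ is rooted.

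There are at most $2^{3^dm}$ rooted sets of size $m$. To see this, explore $S$ breadth-first from the deterministic set $R$, in a fixed order, and record at each site which of its $\ast$-neighbours belong to $S$. These $m$ records determine $S$.

Every vertex lies in at most $5^d$ boxes. So the number of dirty sites whose box is good is at most
$$5^d(|\partial\Lambda|+|F|)\le M:=5^d(2d+1)|\partial\Lambda|.$$
If $|K|=m\ge2M$, then some rooted set of size $m$ has a subset of at least $m/2$ sites whose boxes are all bad in $\omega$. This last event does not involve $F$.

Any fixed set of at least $m/2$ sites contains at least $m/(2\cdot5^d)$ sites that are congruent modulo $5\mathbb Z^d$. Their boxes are disjoint, hence independent. A union bound over the rooted set and its subset gives
$$\mathbb P_p(|K|=m)\le2^{3^dm}\cdot2^m\cdot\varepsilon^{m/(2\cdot5^d)}=2^{-m}\qquad(m\ge2M).$$
Therefore $\mathbb E_p|K|\le2M+\sum_{m\ge1}m2^{-m}\le4M$. With (2) and (3), this proves the proposition with $C=4d(2d+1)(5T)^d$. $\square$

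## 4. Proof of Theorem 1

Let $p_0\le p\le q\le p_1$.

**(a)** Every vertex of $\partial\Lambda_n$ is within distance $1$ of the surface of the cube $nD$. Hence $|\partial\Lambda_n|\le c_d(2n)^{d-1}$, with $c_d$ independent of $v$. Integrate Proposition 2 from $p$ to $q$, divide by $(2n)^{d-1}$, and let $n\to\infty$:
$$0\le\beta_q(v)-\beta_p(v)\le\kappa(q-p),\qquad\kappa=\frac{c_dC}{1-p_1}.\tag{4}$$

**(b)** Let $b=\min_{\mathbb S^{d-1}}\beta_{p_0}>0$ and $s=\kappa(q-p)/b$. By (4), $\beta_p\le\beta_q\le(1+s)\beta_p$, so
$$\widehat W_p\subset\widehat W_q\subset(1+s)\widehat W_p.\tag{5}$$
The set $\widehat W_p$ lies in the ball of radius $\rho=\max_{\mathbb S^{d-1}}\beta_{p_1}$ about $0$. The Hausdorff distance is therefore at most $\rho s$.

**(c)** Since $\beta_p$ is a norm, it is the support function of $\widehat W_p$. So $\beta_p(\nu(x))=x\cdot\nu(x)$ at almost every $x\in\partial\widehat W_p$, and the divergence theorem gives
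$$\int_{\partial\widehat W_p}\beta_p(\nu)\,d\mathcal H^{d-1}=d\operatorname{vol}(\widehat W_p).$$
Rescaling to volume $1/\theta_p$ yields
$$I(p)=d\;\theta_p^{-(d-1)/d}\operatorname{vol}(\widehat W_p)^{1/d}.\tag{6}$$
By (5),
$$0\le\operatorname{vol}(\widehat W_q)^{1/d}-\operatorname{vol}(\widehat W_p)^{1/d}\le s\operatorname{vol}(\widehat W_{p_1})^{1/d},$$
so the volume factor in (6) is Lipschitz on $[p_0,p_1]$. The factor $\theta_p^{-(d-1)/d}$ is Lipschitz there by Fact C, since $\theta_p\ge\theta_{p_0}>0$. Hence $I$ is Lipschitz on $[p_0,p_1]$.

On $\{0\in\mathcal C_{p_0}\}$ the origin lies in both $\mathcal C_p$ and $\mathcal C_q$. By (1), the limit in (c) equals $|I(q)-I(p)|$ almost surely on this event. $\square$

## 5. Complement: the theorem fails at $p=1$ in the plane

**Proposition 3.** *Let $d=2$ and $p=1-2^{-m}$. As $m\to\infty$,*
$$\frac{I(1)-I(p)}{1-p}\ge\frac m{64}-O(1).$$
*In particular, $I$ is not Lipschitz on any interval $[p_0,1]$.*

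The mechanism is the known square-root gain of Bernoulli first-passage percolation in off-axis directions; see [BGT] for sharp asymptotics. We need only a crude form, which we prove.

**Proof.** We first show that, for integers $k,l\ge0$ not both zero,
$$\beta_p((l,k))\le k+l-(1-p^{kl}).\tag{7}$$

Put $w=(l,k)$, and consider the dual vertices $a_j=(\tfrac12,\tfrac12)+j(k,-l)$, $j\in\mathbb Z$. The rectangle with opposite corners $a_j$ and $a_{j+1}$ contains at least $kl$ dual edges. Each lies on a monotone dual path of length $k+l$ from $a_j$ to $a_{j+1}$. Choose such a path crossing as few open edges as possible. The expected number it crosses is at most the right side of (7).

These paths form an infinite staircase within a bounded distance $r=r(k,l)$ of the line $w^\perp$. Take $v=w/\|w\|_2$. In $\Lambda_n$, close the edges crossed by the staircase. Close also the edges at the $O_{k,l}(1)$ vertices of $\partial\Lambda_n$ within distance $r$ of $w^\perp$. This disconnects $A$ from $B$. Only $2n/\|w\|_2+O_{k,l}(1)$ of the chosen paths meet the square $nD$, so (7) follows on letting $n\to\infty$.

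The cases $(l,k)=(1,0)$ and $(0,1)$ give $\widehat W_p\subset[-1,1]^2$. Now take $(l,k)=(2^j,2^{m-j})$ with $0\le j\le m$. Then $p^{kl}\le e^{-1}<\tfrac12$. By (7), every point $(1-x,1-y)\in\widehat W_p$ satisfies $lx+ky>\tfrac12$. So $\widehat W_p$ misses the rectangle
$$\Big\{(1-x,1-y):\ \frac1{8l}<x\le\frac1{4l},\ \ 0\le y\le\frac1{4k}\Big\}.$$
These $m+1$ rectangles are disjoint subsets of $[-1,1]^2$, each of area $(1-p)/32$. Hence $\operatorname{vol}(\widehat W_p)\le4-m(1-p)/32$.

The usual count of dual circuits [G, §1.4] gives $\theta_p=1-O(1-p)$. By (6),
$$I(p)=2\sqrt{\operatorname{vol}(\widehat W_p)/\theta_p}\le4-\frac{m(1-p)}{64}+O(1-p).$$
Finally, $I(1)=4$. Indeed, a finite set $H\subset\mathbb Z^2$ has at least $4\sqrt{|H|}$ boundary edges, with equality for squares, so $\varphi_n(1)=4/n$. $\square$

No claim is made about the endpoint $p=1$ for $d\ge3$.
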